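\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=$(\roman*)$}
\numberwithin{equation}{section}

\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fpalg}{\overline{\mathbb{F}}_p}
\newcommand{\pd}{\mathfrak{D}}
\newcommand{\od}{\overline{\delta}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\hD}{\widehat{\mathbf{D}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\haar}{\mathbf{m}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
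\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\title{$p$-Adic equidistribution of CM points down to the mean spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herrero, Menares, and Rivera-Letelier proved that CM points whose discriminants~$D$ lie in a fixed $p$-adic discriminant equidistribute on the supersingular locus.
This paper shows that equidistribution persists, in mean square, in discs whose radius~$r$ shrinks almost to the mean spacing~$h(D)^{-1/2}$.
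If the conductor tends to infinity, or if~$D$ is a nonzero square modulo a fixed odd prime, it suffices that $h(D)r^2 \to \infty$, however slowly.
This is the threshold, because almost all discs are empty when $h(D)r^2 \to 0$.
For arbitrary discriminants, it suffices that~$h(D)r^2$ outgrow every power of~$\log|D|$.
For residue discs the estimates are uniform in~$p$.
The proofs rest on a form of Linnik's basic lemma that loses only a constant factor, and they use the recently obtained zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper studies how far the $p$-adic equidistribution of CM points proved in~\cite{HMR} extends to small scales.

Let~$p$ be a prime number, and use the $j$-invariant to identify the moduli space~$Y(\Cp)$ of elliptic curves with~$\Cp$.
Discs of a given radius are understood to be closed.
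All discriminants are those of imaginary quadratic orders.
Given a discriminant~$D$, write~$f_D$ for its conductor, $\Lambda_D$ for the set of CM points of discriminant~$D$, $h(D)$ for their number, and~$\od_D$ for the uniform probability measure on~$\Lambda_D$.
Call~$D$ \emph{$p$-supersingular} if~$p$ does not split in~$\Q(\sqrt D)$.
The coset $\pd = D(\Z_p^\times)^2$ is then a \emph{$p$-adic discriminant}, and~$\Lambda_D$ lies in the compact set~$\Lambda_\pd$ of curves whose formal group has an endomorphism ring of discriminant~$\pd$.

Theorems~A and~B of~\cite{HMR} describe the behavior of~$\od_D$ as $D \to -\infty$ in~$\pd$.
Write $D = d(p^m f)^2$, with~$d$ fundamental and $p \nmid f$.
Along the discriminants for which~$|d|$ is not a power of~$p$, the measures~$\od_D$ converge weakly to a measure~$\nu_\pd$ with support~$\Lambda_\pd$.
Along the remaining ones they converge to one of two measures~$\nu_\pd^+$ and~$\nu_\pd^-$, according to the sign of~$\bigl(\frac df\bigr)$.
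Denote by~$\nu_D$ the measure among~$\nu_\pd$, $\nu_\pd^+$, $\nu_\pd^-$ that this rule attaches to~$D$.

Weak convergence concerns discs of a fixed radius.
The set~$\Lambda_\pd$ has dimension two over~$\Q_p$, so a typical disc of radius~$r$ should contain about~$h(D)r^2$ points of~$\Lambda_D$.
The results below give equidistribution in discs for which this number is large, with no loss of a factor~$|D|^\eps$.

\subsection{Equidistribution in shrinking discs}
For~$r$ in~$]0,1[$, put
\[
  \Var(D,r) \coloneqq \sum_B \nu_D(B)\left(\frac{\od_D(B)}{\nu_D(B)} - 1\right)^2,
\]
where~$B$ runs over the discs of radius~$r$ with $\nu_D(B) > 0$.
By Chebyshev's inequality, the discs in which the proportion of CM points differs from~$\nu_D(B)$ by more than~$\eta\nu_D(B)$ have total measure at most~$\eta^{-2}\Var(D,r)$.

Let~$\chi_D$ be the Kronecker symbol~$\bigl(\frac D\cdot\bigr)$, and~$\ell_D$ the least odd prime with $\chi_D(\ell_D) = 1$.
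For~$\eps$ in~$]0,1[$ and $\lambda \ge 2$, put
\[
  \cE_\eps(D,\lambda) \coloneqq \min\left\{ \min\{f_D,\lambda\}^{-1+\eps},\ \ \frac{\log \ell_D}{\log\lambda},\ \ \lambda^{-1/(30\log\log|D|)} \right\}.
\]

\begin{theoalph}
  \label{t:A}
  For every $p$-adic discriminant~$\pd$ and every~$\eps$ in~$]0,1[$, there is $C > 0$ with the following property.
  For all discriminants~$D$ in~$\pd$ and all~$r$ in~$]0,1[$ satisfying $h(D)r^2 \ge 2$,
  \[
    \Var(D,r) \le C\,\cE_\eps\bigl(D, h(D)r^2\bigr).
  \]
\end{theoalph}

The three terms of~$\cE_\eps$ give the three items of the next statement.

\begin{coro}
  \label{c:threshold}
  Let~$(D_n)$ be a sequence of discriminants in~$\pd$ and~$(r_n)$ a sequence in~$]0,1[$, such that $\lambda_n \coloneqq h(D_n)r_n^2$ tends to~$\infty$.
  Then $\Var(D_n,r_n) \to 0$ in each of the following situations.
  \begin{enumerate}
  \item The conductor of~$D_n$ tends to~$\infty$.
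  \item There is an odd prime~$\ell$ with $\chi_{D_n}(\ell) = 1$ for all~$n$, or, more generally, $\ell_{D_n} = \lambda_n^{o(1)}$.
  \item The quotient $\log\lambda_n/\log\log|D_n|$ tends to~$\infty$.
  \end{enumerate}
\end{coro}

Item~$(iii)$ imposes nothing on the discriminants.
It applies, for instance, when
\[
  r_n \ge |D_n|^{-1/4}(\log|D_n|)^{\log\log\log|D_n|}
  \quad\text{and}\quad D_n \to -\infty.
\]
For constant~$r_n$ it is the convergence in \cite[Theorems~A and~B]{HMR}.
Item~$(i)$ covers every sequence in \cite[Theorem~B]{HMR}.
The following theorem shows that~$h(D)^{-1/2}$ is the critical radius.

\begin{theoalph}
  \label{t:B}
  For every $p$-adic discriminant~$\pd$ and every $\eta > 0$, there is $c > 0$ with the following property.
  If~$D$ is a discriminant in~$\pd$ and $h(D)r^2 \le c$, then the discs of radius~$r$ that meet~$\Lambda_D$ have total $\nu_D$-measure at most~$\eta$.
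\end{theoalph}

It is natural to expect that $\lambda_n \to \infty$ alone suffices in Corollary~\ref{c:threshold}.
This is not proved here.
By the corollary, a counterexample would have a subsequence with bounded conductors along which~$\lambda_n$ is at most a fixed power of both~$\ell_{D_n}$ and~$\log|D_n|$.

\subsection{Supersingular reduction, uniformly in the prime}
For a supersingular elliptic curve class~$e$ over~$\Fpalg$, let~$\bD_e$ be the residue disc of curves reducing to~$e$, and put $v_e \coloneqq 24/((p-1)\#\Aut(e))$.
These weights add up to one by the mass formula.

\begin{theoalph}
  \label{t:C}
  For every~$\eps$ in~$]0,1[$, there is $C > 0$ with the following property.
  For all primes~$p$ and all $p$-supersingular discriminants~$D$ satisfying $p \nmid f_D$ and $h(D) \ge 2p$,
  \[
    \sum_e v_e\left(\frac{\od_D(\bD_e)}{v_e} - 1\right)^2 \le C\,\cE_\eps\bigl(D, h(D)/p\bigr).
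  \]
\end{theoalph}

In particular, suppose that $p \to \infty$ and that~$|D|/p^2$ outgrows every power of~$\log p$.
Then all but~$o(p)$ supersingular classes are reductions of points of~$\Lambda_D$.
There are $p/12 + O(1)$ such classes, so the exponent~$2$ cannot be lowered.

\subsection{Notes and references}
For fundamental discriminants, \cite[Theorem~5.1]{HMR} gives the rate~$|D|^{-1/28+\eps}$ at each fixed radius, with a constant whose dependence on the radius is not specified.
At a fixed radius that rate is better than the one in Theorem~\ref{t:A}, whose purpose is the range of~$r$.

The closest earlier result is due to Ellenberg, Michel, and Venkatesh \cite[Theorem~1.8]{EMV}.
Refining Linnik's ergodic method~\cite{Lin}, they proved that the solutions of $x^2+y^2+z^2 = n$ equidistribute in almost all residue classes modulo~$q$, for $q \le n^{1/4-\eps}$ prime to~$30n$ and squarefree $n \equiv \pm1 \bmod 5$.
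They have a similar theorem for spherical caps.
In the present setting, this corresponds to assuming both a fixed split prime and $h(D)r^2 \ge |D|^\eps$.
Either assumption is enough in Corollary~\ref{c:threshold}.

Bourgain, Rudnick, and Sarnak~\cite{BRS} conjectured an asymptotic formula for the variance on the real sphere, and treated almost all caps under the Lindel\"of hypothesis.
Shubin~\cite{Shu} bounded that variance under the Riemann hypothesis for automorphic $L$-functions.
Humphries and Radziwi{\l}{\l}~\cite{HR} obtained unconditional results for thin annuli.
Regarding Theorem~\ref{t:C}, Liu, Masri, and Young~\cite{LMY} proved, for inert~$p$ and fundamental~$D$, that every supersingular class is attained once $|D| \gg_\eps p^{18+\eps}$.

Several ideas used below are borrowed.
The count of pairs of CM points follows Gross and Zagier~\cite{GZ}.
Khayutin~\cite{Kha} combined a relative trace with a sieve of Nair--Tenenbaum type~\cite{NT}, and recovered a factor at the ramified primes from genus theory.
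Averaging a test function over elements of the torus is a device of Venkatesh~\cite{Ven}.
The treatment of conductors by Hecke operators goes back to Clozel and Ullmo~\cite{CU}.
Blomer, Brumley, and Radziwi{\l}{\l}~\cite{BBR} replace fixed split primes by a zero-free region in joint equidistribution problems.

Theorems~\ref{t:A} and~\ref{t:C} depend on the zero-free half-plane of the 2026 preprint~\cite{Ope}.
It is stated as Theorem~\ref{t:QRH}, and it enters only through Lemma~\ref{l:characters}.

\subsection{Strategy and organization}
After the preliminaries in Section~\ref{s:prelim}, the work takes place on the adelic quotient of a definite quaternion algebra, where~$\Lambda_D$ corresponds to the orbit of a torus.
Section~\ref{s:basic} bounds the $L^2$ norm of the density of this orbit by an absolute constant, at every level up to the class number (Proposition~\ref{p:basic}).
Section~\ref{s:deviation} turns this boundedness into decay (Theorem~\ref{t:deviation}).
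Averaging a test function over split ideals preserves its integral on the orbit and lowers its norm, at the price of a higher level.
Primes dividing the conductor give a larger gain, which offsets this price even when they are large.
Section~\ref{s:dictionary} passes from torus orbits to CM points, and uses the period map of Gross and Hopkins to compare levels with radii.
Section~\ref{s:proofs} deduces Theorems~\ref{t:A}, \ref{t:B}, and~\ref{t:C}.

\section{Preliminaries}
\label{s:prelim}

The letter~$\ell$ always denotes a prime.
Write~$\tau(N)$ for the number of divisors of~$N$, and put $\psi(N) \coloneqq N\prod_{\ell \mid N}(1+1/\ell)$.
In Sections~\ref{s:prelim}--\ref{s:deviation}, implied constants are absolute, apart from a dependence on~$\eps$ where this letter appears.
In particular, they do not depend on~$p$.

\subsection{Quadratic characters}

\begin{theorem}[{\cite[Theorem~1.1]{Ope}; see also~\cite{Liu}}]
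  \label{t:QRH}
  No Dirichlet $L$-function has a zero with real part greater than~$7/8$.
\end{theorem}

Put $\cL_D \coloneqq \prod_{\ell \le |D|}(1+\chi_D(\ell)/\ell)$.
Mertens' theorem gives $\cL_D \gg 1/\log|D|$.

\begin{lemma}
  \label{l:characters}
  Every discriminant~$D$ satisfies $h(D) \asymp |D|^{1/2}\cL_D$.
  If~$|D|$ is sufficiently large and $x = (\log|D|)^{20}$, then at least~$\log|D|$ primes~$\ell$ in~$]x,2x]$ satisfy $\chi_D(\ell) = 1$.
\end{lemma}

\begin{proof}
  Theorem~\ref{t:QRH} and the explicit formula \cite[Chapter~19]{Dav} give, for $y \ge 2$,
  \[
    \sum_{\ell \le y}\chi_D(\ell)\log\ell \ll y^{7/8}\log^2(|D|y).
  \]
  Partial summation yields $\sum_{\ell > |D|}\chi_D(\ell)/\ell \ll 1$, so $L(1,\chi_D) \asymp \cL_D$.
  The class number formula gives the first assertion.
  For the stated~$x$, the same estimate and the prime number theorem give $\sum_{x < \ell \le 2x}(1+\chi_D(\ell))\log\ell \sim x$.
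  The primes dividing~$D$ contribute at most~$\log|D|$ to this sum, and the second assertion follows.
\end{proof}

\subsection{Toric measures}
Let~$\bB$ be the quaternion algebra over~$\Q$ ramified at~$p$ and~$\infty$, with reduced norm~$\nr$.
See~\cite{Voi} for background.
A subscript~$\ell$ denotes completion at~$\ell$, and a hat denotes finite adelic points.
Put
\[
  G \coloneqq \bB^\times/\Q^\times, \quad
  G_\ell \coloneqq \bB_\ell^\times/\Q_\ell^\times, \quad
  \hG \coloneqq \widehat{\bB}^\times/\widehat{\Q}^\times, \quad
  [G] \coloneqq G\backslash\hG.
\]
The space~$[G]$ is compact.
Write~$\haar$ for its invariant probability measure and for the corresponding Haar measure on~$\hG$, and~$\|\cdot\|$ for the norm of~$L^2(\haar)$.
Invariance of functions on~$[G]$ refers to right translation.

A \emph{toric datum} is a pair~$(K,R)$ formed by a quadratic subfield and a maximal order of~$\bB$.
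Its \emph{discriminant}~$D$ is that of~$K \cap R$.
It is $p$-supersingular, and $p \nmid f_D$ because~$R_p$ contains every integral element of~$\bB_p$.
Define~$T$, $T_\ell$, and~$\hT$ from~$K$ as~$G$, $G_\ell$, and~$\hG$ were defined from~$\bB$.
The \emph{toric measure}~$\mu$ is the Haar probability measure of~$T\backslash\hT$, viewed on~$[G]$.

For an integer $a \ge 0$, let~$W_a$ be the image in~$\hG$ of $(1+p^aR_p) \times \prod_{\ell \ne p}R_\ell^\times$, where $1+p^0R_p$ stands for~$R_p^\times$.
Since~$T_p$ is compact and normalizes~$W_a$, the product $U_a \coloneqq T_pW_a$ is a compact open subgroup.
The mass formula reads
\begin{equation}
  \label{eq:mass}
  \haar(W_0) = 12/(p-1).
\end{equation}

Consider the functions $\xi \circ \nr$ on~$[G]$, where~$\xi$ is a character of $\Q_{>0}\backslash\widehat{\Q}^\times$ with $\xi^2 = 1$.
Let~$\cA$ be the space of locally constant functions orthogonal to all of them, and write~$\varphi_0$ for the orthogonal projection of a locally constant function~$\varphi$ to~$\cA$.
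By class field theory, $\mu(\xi \circ \nr)$ equals~$1$ if~$\xi$ is trivial or is the character~$\xi_K$ of~$K$, and it vanishes otherwise.
Hence the probability measure $\haar^+ \coloneqq (1+\xi_K \circ \nr)\haar$ satisfies
\begin{equation}
  \label{eq:projection}
  \mu(\varphi) - \haar^+(\varphi) = \mu(\varphi_0).
\end{equation}

\subsection{Trees and Hecke operators}
\label{ss:trees}
Let $\ell \ne p$.
The maximal orders of $\bB_\ell \simeq M_2(\Q_\ell)$ are the vertices of an $(\ell+1)$-regular tree, on which~$G_\ell$ acts by conjugation.
The stabilizer of the vertex~$R_\ell$ is the image of~$R_\ell^\times$.
The vertices of a segment of length~$k$ intersect in an Eichler order of level~$\ell^k$.
Such an order is upper triangular modulo~$\ell^k$, so the reduced norm of a commutator $yz - zy$ of two of its elements is divisible by~$\ell^k$.

Let~$\cC_\ell$ be the set of vertices containing the maximal order of~$K_\ell$.
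It is a vertex, an edge, or a line, according as~$\ell$ is inert, ramified, or split in~$K$.
A vertex at distance~$k$ from~$\cC_\ell$ meets~$K_\ell$ in the order of conductor~$\ell^k$, and~$T_\ell$ permutes the vertices at distance~$k$ transitively.
In the split case~$T_\ell$ acts on~$\cC_\ell$ by translations; fix~$t_\ell$ in~$T_\ell$ that translates by one step.

Summation over neighbors defines the Hecke operator~$\He_\ell$ on $R_\ell^\times$-invariant functions.
Put $\He_1 \coloneqq 1$ and $\He_{\ell^{i+1}} \coloneqq \He_\ell\He_{\ell^i} - \ell\He_{\ell^{i-1}}$ for $i \ge 1$.
The Jacquet--Langlands correspondence and the Ramanujan bound for cusp forms of weight two~\cite{Del} give
\begin{equation}
  \label{eq:Ramanujan}
  \|\He_{\ell^i}\varphi\| \le (i+1)\ell^{i/2}\|\varphi\|
  \quad\text{for $R_\ell^\times$-invariant $\varphi$ in $\cA$}.
\end{equation}
For $i \ge 2$, summation over the sphere of radius~$i$ is $\He_{\ell^i} - \He_{\ell^{i-2}}$, and this sphere has $(\ell+1)\ell^{i-1}$ points.
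So, for every $i \ge 0$, the \emph{average} over the sphere of radius~$i$ has norm at most $(i+1)\ell^{-i/2}$ on the same space.

\subsection{Deformation spaces}
\label{ss:deformation}
The facts in this paragraph are in \cite[Section~2]{HMR}; see Lemmas~2.4 and~2.6 there, and Theorem~2.7 with its proof.
Let~$e$ be a supersingular curve over~$\Fpalg$ with formal group~$\cF_e$, and put $R \coloneqq \End(e)$, so that $R_p = \End(\cF_e)$.
The deformations of~$\cF_e$ form an open unit disc~$\hD_e$.
Each isomorphism $\cF_e \to \cF_{e'}$ induces an isometry $\hD_e \to \hD_{e'}$.
The resulting action of~$R_p^\times$ on~$\hD_e$ is continuous, and the stabilizer of a deformation is the automorphism group of its formal group.
Serre--Tate theory gives an analytic map $\Pi_e \colon \hD_e \to \bD_e$ of degree at most~$12$, unramified outside the values~$0$ and~$1728$, such that
\begin{equation}
  \label{eq:Pi}
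  \operatorname{dist}(y,\Pi_e^{-1}(E))^{12} \le |\Pi_e(y) - E|_p \le \operatorname{dist}(y,\Pi_e^{-1}(E))
\end{equation}
for all~$y$ in~$\hD_e$ and~$E$ in~$\bD_e$.
In particular, $\Pi_e$ is $1$-Lipschitz and preimages of compact sets are compact.

Gross and Hopkins \cite[Theorem~1]{GH} constructed an \'etale analytic map $\Phi_e \colon \hD_e \to \mathbb{P}^1(\Cp)$ that is equivariant under~$R_p^\times$.
Here~$R_p^\times$ acts on~$\mathbb{P}^1(\Cp)$ through an embedding of~$R_p$ in the ring of $2 \times 2$ matrices over the integers of~$\Cp$.

\section{Linnik's basic lemma with a constant loss}
\label{s:basic}

Fix a toric datum~$(K,R)$ of discriminant~$D$ and an integer $a \ge 0$.
A positive integer~$N$ is \emph{admissible} if it is odd and $\chi_D(\ell) = 1$ for all $\ell \mid N$.
For such~$N$, let~$U_a(N)$ be the subgroup of~$U_a$ that fixes pointwise, for each $\ell^k \parallel N$, the segment of~$\cC_\ell$ from~$R_\ell$ to $t_\ell^k \cdot R_\ell$.
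This section proves the following estimate.

\begin{proposition}
  \label{p:basic}
  For every admissible~$N$ and every $U_a(N)$-invariant function~$\varphi$ on~$[G]$,
  \[
    |\mu(\varphi)|^2 \ll \left(1 + \frac{p^{2a+1}\psi(N)}{h(D)}\right)\|\varphi\|^2.
  \]
\end{proposition}

The proof needs bounds for orbital integrals (Section~\ref{ss:orbital}) and a sieve estimate (Section~\ref{ss:sieve}).
Throughout, put $U \coloneqq U_a(N)$ and $M \coloneqq p^{2a+1}N$, and write~$U_{(\ell)}$ for the component of~$U$ at~$\ell$.

\subsection{Orbital integrals}
\label{ss:orbital}
Write $\bB = K \oplus K\bj$, where $\bj\alpha = \overline\alpha\bj$ for~$\alpha$ in~$K$, and put $\omega \coloneqq (D+\sqrt D)/2$.
For an invertible element $\gamma = \alpha + \beta\bj$, put $\omega' \coloneqq \gamma^{-1}\omega\gamma$ and
\[
  m_-(\gamma) \coloneqq \nr(\omega - \omega') = |D|\frac{\nr(\beta\bj)}{\nr(\gamma)},
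  \qquad
  m_+(\gamma) \coloneqq \nr(\omega - \overline{\omega'}) = |D|\frac{\nr(\alpha)}{\nr(\gamma)}.
\]
These definitions also make sense on~$G_\ell$, where they are invariant under~$T_\ell$ on both sides.
The identity $\omega\omega' - \omega'\omega = (\omega-\omega')(\omega-\overline{\omega'})$ gives the last of the formulae
\begin{equation}
  \label{eq:invariants}
  m_- + m_+ = |D|, \qquad
  m_- = \frac{\nr(\omega\gamma - \gamma\omega)}{\nr(\gamma)}, \qquad
  m_-m_+ = \nr(\omega\omega' - \omega'\omega).
\end{equation}

An element~$\gamma$ of~$G$ is \emph{regular} if $\alpha\beta \ne 0$.
Its stabilizer in $T \times T$ is then trivial.
Moreover, $m_-(\gamma)$ determines~$T\gamma T$: one may take $\alpha = 1$, and then Hilbert's Theorem~90 shows that~$\nr(\beta)$ determines~$\gamma$ up to conjugation by~$T$.
For $\ell \ne p$ the algebra~$\bB_\ell$ is split, so~$\bj^2$ is a norm from~$K_\ell$.
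Consequently, for regular~$\gamma$,
\begin{equation}
  \label{eq:norm}
  -m_-m_+ \text{ is a norm from } K_\ell \text{ for every } \ell \ne p.
\end{equation}

Give $T_\ell \cap U_{(\ell)}$ volume one, and put
\[
  O_\ell(\gamma) \coloneqq \int_{T_\ell}\int_{T_\ell} \mathbf 1_{U_{(\ell)}}(s^{-1}\gamma t)\,ds\,dt.
\]
Let~$F_D$ be the Dirichlet convolution $1 * \chi_D$, and let~$\cS$ be the set of primes other than~$p$ that divide~$2D$.
The primes in~$\cS$ require special weights.
For~$\ell$ in~$\cS$ and~$n$ in~$\Z_\ell$, put $n' \coloneqq |D| - Mn$ and suppose $nn' \ne 0$.
Let $u = u_\ell(n)$ be the smaller and $b = b_\ell(n)$ the larger of~$\ord_\ell(n)$ and~$\ord_\ell(n')$, and define
\[
  w_\ell(n) \coloneqq
  \begin{cases}
    1 & \text{if $\ell$ is odd and $b = 0$}; \\
    1 + \bigl(\frac{-Mnn'/\ell^2}{\ell}\bigr) & \text{if $\ell$ is odd, $u = b = 1$, and $\ell \parallel D$}; \\
    0 & \text{if $\ell$ is odd, $u = b = 1$, and $\ell^2 \mid D$}; \\
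    \ell + 1 & \text{if $\ell$ is odd and $u = b = 2$}; \\
    2(1+u+b)\ell^{u/2} & \text{otherwise}.
  \end{cases}
\]
The last expression is an upper bound for~$w_\ell(n)$ in all cases.
The functions~$b_\ell$ and~$w_\ell$ are constant on $n + \ell^{b+1}\Z_\ell$.

\begin{lemma}
  \label{l:mean}
  For every~$\ell$ in~$\cS$, the weight~$w_\ell$ satisfies $\int_{\Z_\ell}w_\ell(n)\,dn \le 1 + O(\ell^{-3/2})$.
\end{lemma}

\begin{proof}
  Since $\ell \nmid M$, the set on which $b_\ell = b$ has measure at most~$2\ell^{-b}$.
  This settles the case $\ell = 2$.
  Let~$\ell$ be odd, so that $\ell \mid D$.
  The first case of the definition contributes $1 - 1/\ell$.
  In the last case $b - u/2 \ge 3/2$, so it contributes~$O(\ell^{-3/2})$.

  If $\ell^2 \mid D$, the remaining contribution is at most $(\ell+1)\ell^{-2}$.
  If $\ell \parallel D$, only the second case remains.
  With $Mn = \ell z$, the symbol is that of $z(z - |D|/\ell)$.
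  It equals~$1$ for exactly $(\ell-3)/2$ residues~$z$ modulo~$\ell$, so this case contributes less than~$1/\ell$.
\end{proof}

\begin{lemma}
  \label{l:orbital}
  Let~$\gamma$ in~$G$ be regular, with $O_\ell(\gamma) \ne 0$ for every~$\ell$.
  Then $m_-(\gamma) = Mn$ for an integer~$n$ with $0 < n < |D|/M$, and
  \[
    O_\ell(\gamma) \le
    \begin{cases}
      1 & \text{if } \ell = p; \\
      w_\ell(n) & \text{if } \ell \in \cS; \\
      F_D\bigl(\ell^{\ord_\ell(nn')}\bigr) & \text{if } \ell \nmid 2pD.
    \end{cases}
  \]
\end{lemma}

\begin{proof}
  Both~$m_-$ and~$m_+$ are positive, so $0 < m_- < |D|$.
  The divisibility of~$m_-$ by~$M$ is checked below, one prime at a time.

  \emph{The prime~$p$.}
  Here $T_p \subseteq U_{(p)}$, so $O_p(\gamma) = 1$ and~$\gamma$ lies in~$T_py$ for some~$y$ in $1+p^aR_p$.
  The quotient of~$R_p$ by its maximal ideal~$\mathfrak P$ is commutative, so $\omega y - y\omega$ lies in~$p^a\mathfrak P$.
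  By~\eqref{eq:invariants}, $\ord_p(m_-) \ge 2a+1$.

  For $\ell \ne p$, put $\cC \coloneqq \cC_\ell$ and $\cC' \coloneqq \gamma^{-1}\cdot\cC$, and let~$i$ be the number of vertices of $\cC \cap \cC'$.

  \emph{Primes with $\ell^k \parallel N$ and $k \ge 1$.}
  The double coset~$T_\ell\gamma T_\ell$ contains a unit of an Eichler order of level~$\ell^k$ that contains~$\omega$.
  By~\eqref{eq:invariants}, $\ord_\ell(m_-) \ge k$, and so~$m_+$ is a unit at~$\ell$.
  The integral~$O_\ell(\gamma)$ is at most the number $i-k$ of segments of length~$k$ in $\cC \cap \cC'$.
  Every vertex of $\cC \cap \cC'$ contains both~$\omega$ and~$\omega'$, so~\eqref{eq:invariants} gives $i - 1 \le \ord_\ell(m_-m_+)$.
  Thus $O_\ell(\gamma) \le 1 + \ord_\ell(n)$, which is the desired bound.

  \emph{Primes with $\ell \nmid pN$.}
  Put $k \coloneqq \ord_\ell(f_D)$.
  Then~$O_\ell(\gamma)$ is the number of vertices at distance~$k$ from both~$\cC$ and~$\cC'$.
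  For $0 \le k' \le k$, write $\omega = c + \ell^{k'}\omega_1$, where~$c$ is in~$\Z_\ell$ and~$\omega_1$ generates the order of conductor~$\ell^{k-k'}$.
  A vertex at distance $k-k'$ from both~$\cC$ and~$\cC'$ contains~$\omega_1$ and~$\gamma^{-1}\omega_1\gamma$.
  If there is such a vertex, then~$\ell^{2k'}$ divides~$m_-$, and hence also~$m_+$.
  There are two cases.

  Suppose that~$\cC$ and~$\cC'$ are disjoint.
  The vertices equidistant from them branch off at the midpoint of the path joining them.
  So this midpoint is a vertex, at distance $k-k'$ from both sets for some $0 \le k' < k$, and
  \begin{equation}
    \label{eq:disjoint}
    O_\ell(\gamma) \le \ell^{k'}, \qquad \ell^{2k'} \mid m_\pm.
  \end{equation}
  If $k' = 0$, then moreover $\ell \nmid m_-m_+$.
  To see this, reduce the order at the midpoint modulo~$\ell$.
  Each of~$\omega$ and~$\omega'$ becomes a scalar plus a nonzero nilpotent matrix.
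  Their eigenlines correspond to the neighbors in the directions of~$\cC$ and~$\cC'$, so they are distinct.
  The commutator of~$\omega$ and~$\omega'$ is therefore invertible.

  Suppose that~$\cC$ and~$\cC'$ meet.
  Taking $k' = k$ above, the elements~$\omega_1$ and~$\gamma^{-1}\omega_1\gamma$ lie in every vertex of $\cC \cap \cC'$.
  So~\eqref{eq:invariants} gives
  \begin{equation}
    \label{eq:meet}
    \ell^{2k} \mid m_\pm, \qquad i \le 1 + \ord_\ell(m_-m_+) - 4k.
  \end{equation}
  Each vertex counted by~$O_\ell(\gamma)$ is at distance~$k$ from a vertex of $\cC \cap \cC'$.
  Hence $O_\ell(\gamma) \le i$ if $k = 0$, and $O_\ell(\gamma) \le i(\ell+1)\ell^{k-1}$ if $k \ge 1$.

  It remains to compare these bounds with the claimed ones.
  If $\ell \nmid 2D$, then $k = 0$ and $O_\ell(\gamma) \le i$.
  For split~$\ell$, use~\eqref{eq:meet}.
  For inert~$\ell$, use that $i = 1$ and that~$\ord_\ell(nn')$ is even by~\eqref{eq:norm}.

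  If~$\ell$ is in~$\cS$, both cases give $O_\ell(\gamma) \le 2(1+u+b)\ell^{u/2}$.
  Let~$\ell$ in~$\cS$ be odd.
  If $\ell \parallel D$, then $k = 0$ and $O_\ell(\gamma) \le i \le \min\{2, 1+u+b\}$, and when $u = b = 1$ the symbol in~$w_\ell(n)$ equals~$1$ by~\eqref{eq:norm}.
  If $\ell^2 \mid D$, then $k \ge 1$.
  When $u \le 1$, only~\eqref{eq:disjoint} with $k' = 0$ is possible, which forces $b = 0$ and $O_\ell(\gamma) \le 1$.
  When $u = b = 2$, either~\eqref{eq:disjoint} holds with $k' \le 1$, or~\eqref{eq:meet} holds with $k = i = 1$.
  Either way, $O_\ell(\gamma) \le \ell+1$.
\end{proof}

\subsection{A sieve estimate}
\label{ss:sieve}
The next lemma is of Nair--Tenenbaum type.
The proof, which follows the method of Erd\H{o}s and Shiu~\cite{Shi}, is included to make the uniformity clear.

\begin{lemma}
  \label{l:sieve}
  Let~$I$ be a set of $Y \ge 2$ consecutive integers, and let~$P$ in~$\Z[y]$ satisfy $0 < |P(y)| \le Y^8$ on~$I$.
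  Let~$\cP$ and~$\cP'$ be disjoint sets of odd primes.
  Suppose that, for each~$\ell$ in~$\cP$, the number~$\rho(\ell)$ of roots of~$P$ modulo~$\ell$ is~$1$ or~$2$, and that these roots are simple.
  Let~$I'$ be obtained from~$I$ by removing one residue class modulo each prime in~$\cP'$.
  Let~$F$ be multiplicative with $0 \le F \le \tau$, and let~$P_\cP(y)$ be the largest divisor of~$P(y)$ whose prime factors lie in~$\cP$.
  Then
  \[
    \sum_{y \in I'}F(P_\cP(y)) \ll Y\Xi,
    \quad\text{where}\quad
    \Xi \coloneqq \prod_{\substack{\ell \in \cP' \\ \ell \le Y}}\Bigl(1-\frac1\ell\Bigr)\prod_{\substack{\ell \in \cP \\ \ell \le Y}}\Bigl(1+\frac{\rho(\ell)(F(\ell)-1)}{\ell}\Bigr).
  \]
\end{lemma}

\begin{proof}
  One may assume that~$Y$ is large.
  Since $\Xi \gg (\log Y)^{-2}$ and $F(P_\cP(y)) \ll Y^\eps$, any set of~$O(Y^{15/16})$ values of~$y$ is negligible.

  Put $Z \coloneqq Y^{1/4}$.
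  Order the exact prime power divisors of~$P_\cP(y)$ by increasing primes, and write $P_\cP(y) = cc'$, where~$c$ is the longest initial product not exceeding~$Z$.
  Let~$q$ be the least prime factor of~$c'$, with $q = \infty$ if $c' = 1$.

  Fix~$c$, and let~$z$ be in~$[2,Z]$.
  The condition $c \mid P(y)$ defines $\prod_{\ell \mid c}\rho(\ell)$ classes modulo~$c$.
  Apply the upper bound sieve in each class.
  It shows that the number of~$y$ in~$I'$ with this value of~$c$ and with $q > z$ is~$O(YV(z)\rho^*(c)/c)$, where
  \[
    \rho^*(c) \coloneqq \prod_{\ell \mid c}\frac{\rho(\ell)}{1-\rho(\ell)/\ell},
    \qquad
    V(z) \coloneqq \prod_{\substack{\ell \in \cP' \\ \ell \le z}}\Bigl(1-\frac1\ell\Bigr)\prod_{\substack{\ell \in \cP \\ \ell \le z}}\Bigl(1-\frac{\rho(\ell)}{\ell}\Bigr).
  \]
  Put $J \coloneqq \prod_{\ell \in \cP,\, \ell \le Y}(1+\rho(\ell)F(\ell)/\ell)$.
  Then
  \[
    \sum_c \frac{F(c)\rho^*(c)}{c} \ll J
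    \quad\text{and}\quad
    V(z)J \ll \Bigl(\frac{\log Y}{\log z}\Bigr)^2\,\Xi.
  \]

  If $q > Z^{1/2}$, then $F(c') \le 2^{64}$.
  Taking $z = Z^{1/2}$, these~$y$ contribute~$O(Y\Xi)$.

  If $q \le Z^{1/2}$ and $c \le Z^{1/2}$, then~$P(y)$ is divisible by the least power of~$q$ exceeding~$Z^{1/2}$.
  This power lies between~$q^2$ and~$Z$.
  The number of such~$y$ is thus $\ll Y\sum_q\min\{q^{-2},Z^{-1/2}\} \ll YZ^{-1/4}$, which is negligible.

  Suppose finally that $q \le Z^{1/2} < c$.
  If $\log q \le 256$, there are $(\log Y)^{O(1)}$ possible values of~$c$, each occurring~$O(YZ^{-1/2})$ times, and this is negligible.
  Otherwise, let $s \ge 2$ be the integer with $Z^{1/(s+1)} < q \le Z^{1/s}$.
  Then $F(c') \le 2^{32(s+1)}$, the prime factors of~$c$ are at most~$Z^{1/s}$, and $\eta \coloneqq 64s/\log Z$ is at most~$1/4$.
  Since $\sum_{\ell \le Z^{1/s}}(\ell^\eta-1)/\ell \ll 1$, the sum over these~$c$ satisfies
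  \[
    \sum_c\frac{F(c)\rho^*(c)}{c}
    \le Z^{-\eta/2}\prod_{\substack{\ell \in \cP \\ \ell \le Z^{1/s}}}\Bigl(1+\rho^*(\ell)\sum_{i \ge 1}\frac{F(\ell^i)}{\ell^{i(1-\eta)}}\Bigr)
    \ll \exp(-32s)J.
  \]
  Taking $z = Z^{1/(s+1)}$, the total contribution is
  \[
    \ll Y\Xi\sum_{s \ge 2}(s+1)^2\,2^{32s}\exp(-32s) \ll Y\Xi. \qedhere
  \]
\end{proof}

\subsection{Proof of Proposition~\ref{p:basic}}
The space of $U$-invariant functions has reproducing kernel $\haar(U)^{-1}\sum_{\gamma \in G}\mathbf 1_U(x^{-1}\gamma y)$.
By the Cauchy--Schwarz inequality, $|\mu(\varphi)|^2 \le \mathcal I\|\varphi\|^2$, where~$\mathcal I$ is the integral of this kernel against $\mu \times \mu$.

The index of $\cO_{K_p}^\times(1+p^aR_p)$ in~$R_p^\times$ is at most $(1+1/p)p^{2a}$, and $[U_a : U] = \psi(N)$.
So~\eqref{eq:mass} gives $\haar(U)^{-1} \le p^{2a+1}\psi(N)$.

Let~$H$ be the volume of~$T\backslash\hT$ when $\hT \cap U$ has volume one.
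The image of the units of $(K \cap R) \otimes \widehat\Z$ has index at most two in $\hT \cap U$, and $K \cap R$ has at most six units.
Thus $H \ge h(D)/6$.

Now unfold~$\mathcal I$ along $T\backslash G/T$.
Each of the two nonregular double cosets~$T$ and~$\bj T$ contributes at most $\haar(U)^{-1}H^{-1}$.
A regular one contributes $\haar(U)^{-1}H^{-2}\prod_\ell O_\ell(\gamma)$.
Put $X \coloneqq |D|/M$.
Lemma~\ref{l:orbital} gives
\begin{equation}
  \label{eq:unfolded}
  \mathcal I \ll p^{2a+1}\psi(N)\left(\frac1{h(D)} + \frac{\Sigma}{h(D)^2}\right),
\end{equation}
where
\[
  \Sigma \coloneqq \sum_{0 < n < X}\ \prod_{\ell \in \cS}w_\ell(n)\prod_{\ell \nmid 2pD}F_D\bigl(\ell^{\ord_\ell(nn')}\bigr).
\]
Assume $X > 1$, since otherwise $\Sigma = 0$.

Put $g(n) \coloneqq \prod_{\ell \in \cS}\ell^{b_\ell(n)}$, and let~$\Sigma_g$ be the part of~$\Sigma$ on which $g(n) = g$.
Only integers $g \le D^2$ composed of primes in~$\cS$ occur, and by Rankin's trick there are~$O(|D|^\eps)$ of them.
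If $g(n) = g$, then~$n$ lies in one of at most~$\tau(g)$ classes modulo~$g$, and $\prod_{\ell \in \cS}\ell^{u_\ell(n)}$ divides both~$g$ and~$n$.
The divisor bound therefore gives
\begin{equation}
  \label{eq:crude}
  \Sigma_g \ll |D|^\eps\min\{g,X\}^{1/2}(X/g+1) \le |D|^\eps\bigl(Xg^{-1/2}+X^{1/2}\bigr).
\end{equation}
If $X < |D|^{1/3}$, or if~$|D|$ is bounded, then~\eqref{eq:crude} and Lemma~\ref{l:characters} imply $\Sigma \ll h(D)$, and the proposition follows.
So assume that~$|D|$ is large and $X \ge |D|^{1/3}$.
By~\eqref{eq:crude}, the terms with $g > X^{1/10}$ contribute~$O(|D|^\eps X^{19/20})$ to~$\Sigma$.

Let $g \le X^{1/10}$, and put
\[
  Q \coloneqq \prod_{\ell \in \cS,\ \ell \mid 2g}\ell^{\ord_\ell(g)+1} \le 2X^{1/5},
  \quad
  \cP \coloneqq \{\ell : \ell \nmid 2pD\},
  \quad
  \cP' \coloneqq \{\ell \in \cS : \ell \nmid 2g\}.
\]
The condition $g(n) = g$ says that~$n$ lies in certain classes modulo~$Q$ and has no prime factor in~$\cP'$.
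For such~$n$ in a given class~$n_0$, the product $\prod_{\ell \in \cS}w_\ell(n)$ takes a constant value~$w(n_0)$.

Write $n = n_0 + Qy$ and $P(y) \coloneqq nn'$.
The variable~$y$ ranges over $Y \asymp X/Q$ consecutive integers, with $|D|^{1/4} \le Y \le |D|$, and $0 < P(y) \le D^2 \le Y^8$.
For~$\ell$ in~$\cP$, the roots of~$P$ modulo~$\ell$ are simple.
There is one if $\ell \mid N$, and there are two otherwise.
Apply Lemma~\ref{l:sieve} with $F = F_D$.
Extending the products from $\ell \le Y$ to $\ell \le |D|$ changes them by a bounded factor, so the class~$n_0$ contributes
\[
  \ll X\cL_D^2\,\frac{N}{\psi(N)}\cdot\frac{w(n_0)}{Q}\prod_{\ell \in \cP'}\Bigl(1-\frac1\ell\Bigr).
\]
By the Chinese remainder theorem and Lemma~\ref{l:mean},
\[
  \sum_g\sum_{n_0}\frac{w(n_0)}{Q}\prod_{\ell \in \cP'}\Bigl(1-\frac1\ell\Bigr) \le \prod_{\ell \in \cS}\int_{\Z_\ell}w_\ell(n)\,dn \ll 1.
\]
The contribution of the large~$g$ is smaller than $X\cL_D^2N/\psi(N)$.
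Therefore, by Lemma~\ref{l:characters},
\[
  \Sigma \ll X\cL_D^2\,\frac{N}{\psi(N)} = \frac{|D|\cL_D^2}{p^{2a+1}\psi(N)} \ll \frac{h(D)^2}{p^{2a+1}\psi(N)}.
\]
Inserting this in~\eqref{eq:unfolded} completes the proof. \qed

\section{A deviation estimate for toric measures}
\label{s:deviation}

This section proves the adelic form of Theorems~\ref{t:A} and~\ref{t:C}.
Keep the toric datum and the integer~$a$ of Section~\ref{s:basic}, and put $\lambda \coloneqq h(D)/p^{2a+1}$.

\begin{theorem}
  \label{t:deviation}
  Every $W_a$-invariant function~$\varphi$ on~$[G]$ satisfies
  \[
    |\mu(\varphi) - \haar^+(\varphi)|^2 \ll (1+\lambda^{-1})\,\haar^+(|\varphi|^2).
  \]
  If $\lambda \ge 2$, then for every~$\eps$ in~$]0,1[$ the factor $1+\lambda^{-1}$ can be replaced by~$\cE_\eps(D,\lambda)$.
\end{theorem}

The proof uses one lemma for split primes and one for the primes dividing the conductor.

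\begin{lemma}
  \label{l:split}
  For every admissible~$N$ and every $U_a$-invariant~$\varphi$ in~$\cA$,
  \[
    |\mu(\varphi)|^2 \ll \frac{1+\psi(N)/\lambda}{\tau(N)}\prod_{\ell \mid N}\bigl(1-\ell^{-1/2}\bigr)^{-4}\,\|\varphi\|^2.
  \]
\end{lemma}

\begin{proof}
  For $c \mid N$, put $t_c \coloneqq \prod_{\ell \mid N}t_\ell^{\ord_\ell(c)}$, and define
  \[
    \varphi_N(x) \coloneqq \frac1{\tau(N)}\sum_{c \mid N}\varphi(xt_c).
  \]
  This function is $U_a(N)$-invariant, and $\mu(\varphi_N) = \mu(\varphi)$ because~$\mu$ is $\hT$-invariant.
  The inner product of the translates by~$t_c$ and~$t_{c'}$ is $\langle A\varphi,\varphi\rangle$, where~$A$ is the product, over $\ell \mid N$, of the averages over the spheres of radius~$|\ord_\ell(c/c')|$.
  The bound after~\eqref{eq:Ramanujan} yields
  \[
    \|\varphi_N\|^2
    \le \frac{\|\varphi\|^2}{\tau(N)}\prod_{\ell \mid N}\sum_{i \in \Z}(|i|+1)\ell^{-|i|/2}
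    \le \frac{\|\varphi\|^2}{\tau(N)}\prod_{\ell \mid N}\bigl(1-\ell^{-1/2}\bigr)^{-4}.
  \]
  Now apply Proposition~\ref{p:basic} to~$\varphi_N$.
\end{proof}

\begin{lemma}
  \label{l:conductor}
  For every divisor~$f$ of~$f_D$ and every $U_a$-invariant~$\varphi$ in~$\cA$,
  \[
    |\mu(\varphi)|^2 \ll \tau(f)^{11}\bigl(f^{-1}+\lambda^{-1}\bigr)\|\varphi\|^2.
  \]
\end{lemma}

\begin{proof}
  Let~$d$ be the discriminant of~$K$.
  Given a positive integer~$c$ prime to~$p$, choose~$g$ in~$\hG$ such that $g_p = 1$ and, for each $\ell \ne p$, the vertex $g_\ell\cdot R_\ell$ is at distance~$\ord_\ell(c)$ from~$\cC_\ell$.
  On the $U_a$-invariant functions in~$\cA$, define
  \[
    \mu_c(\varphi) \coloneqq \int\varphi(tg)\,d\mu(t).
  \]
  By the transitivity in Section~\ref{ss:trees}, this does not depend on~$g$, and $\mu_{f_D} = \mu$.
  The conjugate of~$R$ by~$g$ forms with~$K$ a toric datum of discriminant~$dc^2$.
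  Proposition~\ref{p:basic} for this datum, with $N = 1$, gives
  \begin{equation}
    \label{eq:translate}
    |\mu_c(\varphi)|^2 \ll \bigl(1+p^{2a+1}/h(dc^2)\bigr)\|\varphi\|^2.
  \end{equation}

  Fix $\ell \ne p$ and~$c$ prime to~$p\ell$, and abbreviate $\mu_{(k)} \coloneqq \mu_{c\ell^k}$ and $\chi \coloneqq \chi_d(\ell)$.
  Counting neighbors in the tree gives
  \[
    \mu_{(k)}\He_\ell = \ell\mu_{(k+1)} + \mu_{(k-1)} \ \text{ for } k \ge 1,
    \qquad
    \mu_{(0)}\He_\ell = (\ell-\chi)\mu_{(1)} + (1+\chi)\mu_{(0)}.
  \]
  The first relation also holds for $k = 0$ if one puts
  \[
    \mu_{(-1)} \coloneqq \mu_{(0)}\,\frac{\ell(1+\chi)-\chi\He_\ell}{\ell-\chi}.
  \]
  The operator on the right has norm at most~$7$ by~\eqref{eq:Ramanujan}.
  Solving the recursion gives, for $1 \le i \le k$,
  \[
    \mu_{(k)} = \ell^{-i}\bigl(\mu_{(k-i)}\He_{\ell^i} - \mu_{(k-i-1)}\He_{\ell^{i-1}}\bigr).
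  \]
  So~$\mu_{(k)}$ is a sum of two terms~$\mu_{(k-i')}A$, where $i \le i' \le k$ and~$A$ is a polynomial in~$\He_\ell$ of norm at most $7(i+1)\ell^{-i'/2}$.

  Apply this for each $\ell^i \parallel f$, and let~$s$ be the number of prime factors of~$f$.
  It follows that~$\mu$ is a sum of~$2^s$ terms~$\mu_{f_D/c}A$, where $f \mid c \mid f_D$, the integers~$c$ and~$f$ have the same prime factors, and~$A$ has norm at most $7^s\tau(f)c^{-1/2}$.
  The class number formula for orders gives $h(D) \le 2^sc\,h(D/c^2)$.
  By~\eqref{eq:translate},
  \[
    |\mu(\varphi)|^2 \ll (4\cdot49\cdot2)^s\,\tau(f)^2\bigl(f^{-1}+\lambda^{-1}\bigr)\|\varphi\|^2.
  \]
  The lemma follows because $392^s \le 2^{9s} \le \tau(f)^9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:deviation}]
  If $\xi_K \circ \nr$ is nontrivial on~$W_a$, then $\|\varphi\|^2 = \haar^+(|\varphi|^2)$.
  If it is trivial on~$W_a$, multiply~$\varphi$ by the indicator function of $\{\xi_K \circ \nr = 1\}$.
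  This changes neither side of the desired inequality.
  So in both cases one may assume $\|\varphi\|^2 \le \haar^+(|\varphi|^2)$.

  Averaging~$\varphi_0$ over~$T_p$ preserves~$\mu(\varphi_0)$ and does not increase the norm.
  By~\eqref{eq:projection}, it thus suffices to bound the supremum~$V$ of~$|\mu(\varphi)|^2$ over the $U_a$-invariant~$\varphi$ in~$\cA$ with $\|\varphi\| \le 1$.
  Proposition~\ref{p:basic} with $N = 1$ gives $V \ll 1+\lambda^{-1}$.
  Assume from now on that $\lambda \ge 2$, so that $V \ll 1$.

  Put $y \coloneqq \min\{f_D,\lambda\}$, and let~$f$ be the least divisor of~$f_D$ with $f \ge y$.
  Every proper divisor of~$f$ is less than~$y$, so $\tau(f)^{11} \ll y^\eps$.
  Lemma~\ref{l:conductor} gives $V \ll y^{-1+\eps}$.

  Put $k \coloneqq \lfloor\log\lambda/\log\ell_D\rfloor$.
  If $k \ge 1$, then $N = \ell_D^{k-1}$ is admissible and $\psi(N) \le \lambda$, so Lemma~\ref{l:split} gives $V \ll 1/k$.
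  Together with $V \ll 1$, this proves $V \ll \log\ell_D/\log\lambda$.

  For the last bound one may assume that~$|D|$ is large, because $\lambda \le h(D)$ and $V \ll 1$.
  Put $x \coloneqq (\log|D|)^{20}$ and $s \coloneqq \lfloor\log\lambda/\log(4x)\rfloor$, so that $s \le \log|D|$.
  By Lemma~\ref{l:characters}, there is an admissible~$N$ that is a product of~$s$ distinct primes in~$]x,2x]$.
  Then $\psi(N) \le (4x)^s \le \lambda$, and the product in Lemma~\ref{l:split} is bounded.
  Since $30\log2 > 20$,
  \[
    V \ll 2^{-s} \le 2\lambda^{-\log2/\log(4x)} \ll \lambda^{-1/(30\log\log|D|)}. \qedhere
  \]
\end{proof}

\section{From toric measures to CM points}
\label{s:dictionary}

This section relates~$[G]$ to the supersingular locus, first as a measure space and then as a metric space.

\subsection{Parametrizing CM points}
The following is a form of the well-known uniformization of the supersingular locus.

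\begin{proposition}
  \label{p:dictionary}
  Let~$D$ be a $p$-supersingular discriminant, and write $D = D_0p^{2m}$ with $p \nmid f_{D_0}$.
  There are a supersingular curve~$e$, a toric datum~$(K,R)$ of discriminant~$D_0$ with $R = \End(e)$, a point~$x$ in~$\Pi_e^{-1}(\Lambda_D)$, and a continuous map $\Psi \colon [G] \to Y(\Cp)$ with the following properties.
  \begin{enumerate}
  \item
    The map~$\Psi$ is invariant under $\prod_{\ell \ne p}R_\ell^\times$.
    For each~$g$ in~$\hG$, there are a supersingular curve~$e'$ and an isomorphism $\kappa \colon \cF_e \to \cF_{e'}$ such that
    \[
      \Psi(gu) = \Pi_{e'}(\kappa\cdot u\cdot x) \quad\text{for all } u \in R_p^\times.
    \]
  \item
    For every supersingular class~$e'$, the set~$\Psi^{-1}(\bD_{e'})$ has $\haar$-measure~$v_{e'}$.
  \item
    The equalities $\Psi_*\mu = \od_D$ and $\Psi_*\haar^+ = \nu_D$ hold.
  \end{enumerate}
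\end{proposition}

\begin{proof}
  Choose~$E$ in~$\Lambda_D$, and a model with good reduction over a complete discrete valuation ring in~$\Cp$ with residue field~$\Fpalg$, over which all of $\cO \coloneqq \End(E)$ is defined.
  Let~$e$ be the reduction and put $R \coloneqq \End(e)$.
  Reduction embeds $K \coloneqq \cO \otimes \Q$ in $\bB = R \otimes \Q$.
  For $\ell \ne p$, the curves~$E$ and~$e$ have the same $\ell$-adic Tate module, so $K_\ell \cap R_\ell = \cO_\ell$.
  Thus~$(K,R)$ has discriminant~$D_0$.
  Let~$x$ be the point of~$\hD_e$ defined by the formal group of~$E$.

  An element~$g$ of $\widehat R \cap \widehat{\bB}^\times$ acts by isogenies on the $\ell$-divisible groups of~$e$, for all~$\ell$, with finite total kernel.
  Put $e_g \coloneqq e/\ker(g)$.
  Then~$g_p$ induces an isomorphism $\iota_g \colon e_g[p^\infty] \to e[p^\infty]$.
  By the Serre--Tate theorem, there is a unique lift~$E_g$ of~$e_g$ whose $p$-divisible group is~$E[p^\infty]$, identified in the special fiber through~$\iota_g$.

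  For nonzero~$\gamma$ in~$R$, the isogeny~$\gamma$ identifies $(e_{g\gamma},\iota_{g\gamma})$ with $(e_g,\iota_g)$.
  For~$u$ in~$\widehat R^\times$, one has $e_{ug} = e_g$ and $\iota_{ug} = u_p\iota_g$.
  The scalars~$\Z_p^\times$ act trivially on~$\hD_e$.
  It follows that $\Psi(g) \coloneqq E_{\overline g}$ defines a map on~$[G]$ satisfying~$(i)$, with $e' = e_{\overline g}$ and $\kappa = \iota_{\overline g}^{-1}$.
  Continuity follows from~$(i)$.

  The map $g \mapsto e_{\overline g}$ is Deuring's bijection from~$[G]/W_0$ to the set of supersingular classes.
  The double coset of~$e'$ has measure $2\haar(W_0)/\#\Aut(e')$, so~\eqref{eq:mass} gives~$(ii)$.

  For~$t$ in $\widehat\cO \cap \widehat K^\times$, the curve~$E/\ker(t)$ lifts~$e_t$, and~$t_p$ identifies its $p$-divisible group with~$E[p^\infty]$, compatibly with~$\iota_t$.
  So~$E_t$ is the quotient of~$E$ by the kernel of the invertible ideal $K \cap t\widehat\cO$.
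  Since~$\Pic(\cO)$ acts simply transitively on~$\Lambda_D$, this proves $\Psi_*\mu = \od_D$.

  For $\ell \ne p$, the subgroups of order~$\ell$ of~$e_g$ lift uniquely to~$E_g$, and the quotient maps are isomorphisms on $p$-divisible groups.
  So~$\Psi$ intertwines~$\He_\ell$ with the $\ell$-th Hecke correspondence on~$Y(\Cp)$.
  If $\chi_D(\ell) = 1$, this correspondence sends~$\od_D$ to $2\od_D + (\ell-1)\od_{D\ell^2}$; see \cite[Lemma~4.10]{HMR}.
  Let~$\phi$ be a bounded locally constant function on~$Y(\Cp)$, and put $\varphi \coloneqq \phi \circ \Psi$.
  The character~$\xi_K$ is trivial at~$\ell$, so $\haar^+(\He_\ell\varphi) = (\ell+1)\haar^+(\varphi)$.
  Hence~\eqref{eq:projection} and~\eqref{eq:Ramanujan} give
  \[
    \frac{2\od_D(\phi) + (\ell-1)\od_{D\ell^2}(\phi)}{\ell+1}
    = \frac{\mu(\He_\ell\varphi)}{\ell+1}
    = \haar^+(\varphi) + O_\varphi(\ell^{-1/2}).
  \]
  Let $\ell \to \infty$ along the primes with $\chi_D(\ell) = 1$.
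  For these primes $\nu_{D\ell^2} = \nu_D$, so the left side tends to~$\nu_D(\phi)$ by \cite[Theorems~A and~B]{HMR}.
  Thus $\Psi_*\haar^+ = \nu_D$.
\end{proof}

\subsection{Levels and radii}
For a $p$-adic discriminant~$\pd$ and a supersingular curve~$e$, put $\cK_e \coloneqq \Pi_e^{-1}(\Lambda_\pd)$.
This set is compact.
Each isomorphism $\cF_e \to \cF_{e'}$ maps~$\cK_e$ to~$\cK_{e'}$, because it does not change the formal group underlying a deformation.

\begin{lemma}
  \label{l:metric}
  There is $C_0 \ge 1$, depending only on~$\pd$, such that the following properties hold for every~$e$ and every~$x$ in~$\cK_e$, with $R = \End(e)$.
  \begin{enumerate}
  \item
    If $a \ge 0$ and~$u$ is in $1+p^aR_p$, then $|u\cdot x - x|_p \le C_0p^{-a}$.
  \item
    The image of the Haar probability measure of~$R_p^\times$ under $u \mapsto u\cdot x$ gives mass at most~$C_0r^2$ to every disc of radius~$r$.
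  \end{enumerate}
\end{lemma}

\begin{proof}
  There are finitely many~$e$, so fix one.
  It suffices to treat large~$a$ and small~$r$.
  Give~$\mathbb{P}^1(\Cp)$ the chordal distance.
  Since~$\Phi_e$ is \'etale, finitely many discs cover~$\cK_e$, on each of which~$\Phi_e$ multiplies distances by a positive constant.

  If~$a$ is large, then~$x$ and~$u\cdot x$ lie in the same one of these discs, uniformly in~$x$, by the continuity of the action.
  A matrix congruent to the identity modulo~$p^a$ moves each point of~$\mathbb{P}^1(\Cp)$ by at most~$p^{-a}$.
  Equivariance gives~$(i)$.

  The action is by isometries, so for~$(ii)$ it suffices to bound the measure of the set of~$u$ with $|u\cdot x - x|_p \le r$.
  For such~$u$, the distance from $z \coloneqq \Phi_e(x)$ to~$u\cdot z$ is~$O_\pd(r)$.
  The stabilizer of~$x$ is the unit group of an order in a quadratic subfield~$L$ of~$\bB_p$, so~$z$ is an eigenline of~$L$.
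  Let~$v$ span this line, and identify~$L$ with a subfield of~$\Cp$ through its action on~$v$.
  Write $\bB_p = L \oplus \bj'L$, where~$\bj'$ induces the conjugation of~$L$.
  Then~$\bj'v$ spans the other eigenline, and $u = \alpha + \bj'\beta$ sends~$v$ to $\alpha v + \beta\,(\bj'v)$, where~$\alpha$ and~$\beta$ now act as scalars.
  Since~$u$ preserves the maximum norm, the distance from~$z$ to~$u\cdot z$ is a positive constant times~$|\beta|_p$.
  Hence $|\beta|_p \ll r$.
  As~$L$ has dimension two over~$\Q_p$, this confines~$u$ to a set of measure~$O(r^2)$.

  By the Skolem--Noether theorem, there are finitely many pairs~$(L,z)$ up to the action of~$R_p^\times$.
  So the constants are uniform in~$x$.
\end{proof}

\section{Proofs of Theorems~\ref{t:A}, \ref{t:B}, and~\ref{t:C}}
\label{s:proofs}

In each proof, $D_0$, $(K,R)$, $x$, and~$\Psi$ are those given by Proposition~\ref{p:dictionary}.

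\begin{proof}[Proof of Theorem~\ref{t:A}]
  Implied constants may now depend on~$\pd$ and~$\eps$.
  Put
  \[
    \phi \coloneqq \sum_B\left(\frac{\od_D(B)}{\nu_D(B)}-1\right)\mathbf 1_B
    \quad\text{and}\quad
    \varphi \coloneqq \phi \circ \Psi,
  \]
  where~$B$ runs over the discs in the definition of~$\Var(D,r)$.
  By Proposition~\ref{p:dictionary}$(iii)$,
  \begin{equation}
    \label{eq:duality}
    \mu(\varphi) - \haar^+(\varphi) = \Var(D,r) = \haar^+(\varphi^2).
  \end{equation}
  Let~$a$ be the least integer with $C_0p^{-a} \le r$.
  By Proposition~\ref{p:dictionary}$(i)$, \eqref{eq:Pi}, and Lemma~\ref{l:metric}$(i)$, the map~$\Psi$ sends each coset of~$W_a$ into a disc of radius~$r$.
  So~$\varphi$ is $W_a$-invariant.

  Put $\lambda \coloneqq h(D)r^2$ and $\lambda_0 \coloneqq h(D_0)/p^{2a+1}$.
  The quotient~$D/D_0$ depends only on~$\pd$.
  Therefore $\lambda_0 \asymp \lambda$ and $f_{D_0} \asymp f_D$, while $\ell_{D_0} = \ell_D$ and $|D_0| \le |D|$.
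  If $\lambda_0 \ge 2$, then~\eqref{eq:duality} and Theorem~\ref{t:deviation} give
  \[
    \Var(D,r) \ll \cE_\eps(D_0,\lambda_0) \ll \cE_\eps(D,\lambda).
  \]
  If $\lambda_0 < 2$, then $\lambda \asymp \lambda_0 \asymp 1$, and they give $\Var(D,r) \ll 1 \ll \cE_\eps(D,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
  Note that $\haar^+ \le 2\haar$.
  By Proposition~\ref{p:dictionary} and Lemma~\ref{l:metric}$(ii)$, it follows that
  \[
    \nu_D \le 2\sum_{e'}v_{e'}\,(\Pi_{e'})_*\sigma_{e'},
  \]
  where~$\sigma_{e'}$ is a probability measure on~$\cK_{e'}$ that gives mass at most~$C_0s^2$ to each disc of radius~$s$.

  For~$s$ in~$]0,1[$, let~$\Omega$ be the union of the discs of radius~$s$ centered at~$0$ and~$1728$.
  By~\eqref{eq:Pi}, the set~$\Pi_{e'}^{-1}(\Omega)$ is covered by at most~$24$ discs of radius~$s^{1/12}$.
  Fix~$s$ so small that $48C_0s^{1/6} \le \eta/2$; then $\nu_D(\Omega) \le \eta/2$.

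  On the compact set $\cK_{e'} \smallsetminus \Pi_{e'}^{-1}(\Omega)$, the map~$\Pi_{e'}$ is unramified.
  So this set is covered by finitely many discs on each of which~$\Pi_{e'}$ multiplies distances by a positive constant.
  Hence there is~$C_1$, depending only on~$\pd$ and~$\eta$, such that $\nu_D(B \smallsetminus \Omega) \le C_1r^2$ for every disc~$B$ of radius~$r$.
  At most~$h(D)$ discs of radius~$r$ meet~$\Lambda_D$, so their total measure is at most $\eta/2 + C_1h(D)r^2$.
  Take $c \coloneqq \eta/(2C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
  Here $D_0 = D$.
  Put $\varphi \coloneqq \sum_{e'}\bigl(\od_D(\bD_{e'})/v_{e'} - 1\bigr)\mathbf 1_{\bD_{e'}} \circ \Psi$, a $W_0$-invariant function.
  The character~$\xi_K$ is ramified at some prime, and $\nr(\widehat R^\times) = \widehat\Z^\times$.
  So $\xi_K \circ \nr$ is nontrivial on~$W_0$, and~$\haar^+$ agrees with~$\haar$ on $W_0$-invariant functions.
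  By items~$(ii)$ and~$(iii)$ of Proposition~\ref{p:dictionary}, both $\mu(\varphi) - \haar^+(\varphi)$ and~$\haar^+(\varphi^2)$ equal the sum in Theorem~\ref{t:C}.
  Apply Theorem~\ref{t:deviation} with $a = 0$; its implied constant does not depend on~$p$.
\end{proof}

\end{document}
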